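\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The error term for $J$-holomorphic Brody curves]{On the error term in the Second Main Theorem\\ for $J$-holomorphic Brody curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a smooth almost complex structure on $\CP^2$ tamed by the Fubini--Study form. We show that a $J$-holomorphic Brody curve $f$ and $q\ge2$ $J$-lines in general position satisfy
\[
(q-1)T_f(r)\le\sum_{i=1}^qN_f(r,L_i)+O\Bigl(\exp\sqrt{\log r\cdot\log T_f(r)}\Bigr).
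\]
The error is therefore $O(\sqrt{rT_f(r)})$ and $O(r^{\sqrt2})$, where Huynh and Chen had $o(r^2)$. The analogous estimate holds for holomorphic curves in $\CP^n$. We also construct curves showing that the exponent $1/2$ of $T_f(r)$ cannot be lowered.
\end{abstract}
\maketitle

\section{Introduction}

An entire curve in a compact manifold is called a \emph{Brody curve} when its derivative is bounded. By Brody's lemma \cite{Br}, such curves are the obstruction to Kobayashi hyperbolicity. Their order function satisfies $T_f(r)=O(r^2)$, and their values are distributed more evenly than those of general entire curves.

Clunie and Hayman \cite{CH} proved that $T_f(r)=O(r)$ for a Brody curve in $\CP^1$ omitting a point. Eremenko \cite{E1} obtained the same bound for Brody curves in $\CP^n$ omitting $n$ hyperplanes in general position; see also \cite{BE}. For $q$ hyperplanes in general position, da Costa and Duval \cite{CD} established
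\[
(q-n+1)T_f(r)\le\sum_{i=1}^qN_f(r,H_i)+o(r^2).
\]
They conjectured that the error is in fact $O(r)$ (see also \cite{E2}), and proved this when $n=1$ and when $f$ omits $n-1$ of the hyperplanes.

Value distribution theory for tame almost complex structures on $\CP^2$ was developed by Duval \cite{Du}. Recently Huynh and Chen \cite{HC} extended the inequality above, with error $o(r^2)$, to this setting. By a separate argument they showed that $T_f(r)=O(r)$ if $f$ omits two $J$-lines, which answered a question of Gaussier and Tsukamoto.

An error $o(r^2)$ gives no information when $T_f(r)=o(r^2)$. Our first result saves a power of $r$ and applies to all curves of more than linear growth.

\begin{thm}\label{A}
Let $J$ be a smooth almost complex structure on $\CP^2$ tamed by $\omega_\FS$, and let $f\colon\C\to(\CP^2,J)$ be a nonconstant Brody $J$-holomorphic curve. Let $L_1,\dots,L_q$, $q\ge2$, be $J$-lines in general position, none of which contains $f(\C)$. Then, as $r\to\infty$,
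\begin{equation}\label{main}
(q-1)T_f(r)\le\sum_{i=1}^qN_f(r,L_i)+O\Bigl(\exp\sqrt{\log r\cdot\log T_f(r)}\Bigr).
\end{equation}
In particular, the error term is
\[
O\Bigl(\sqrt{r\,T_f(r)}\Bigr)\qquad\text{and}\qquad O\bigl(r^{\sqrt2}\bigr),
\]
and it is $O(r^{\sqrt\alpha})$ if $T_f(r)=O(r^\alpha)$ with $\alpha>0$. The same holds, with $q-n+1$ in place of $q-1$, for holomorphic Brody curves in $\CP^n$, $n\ge2$, and $q\ge n$ hyperplanes in general position.
\end{thm}

There is no exceptional set of radii. Two consequences are immediate. If $T_f(r)/r$ is unbounded, the defects $\liminf(1-N_f(r,L_i)/T_f(r))$ have sum at most $1$ (at most $n-1$ in $\CP^n$). If $N_f(r,L_1)+N_f(r,L_2)=O(r)$ for two distinct $J$-lines, then $T_f(r)=O(r)$; this contains \cite[Theorem 1.2]{HC}.

Our second result shows that the square root is the right exponent, already for the standard structure.

\begin{thm}\label{B}
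For every $\theta\in(0,\frac12)$ there is $\alpha_0>1$ with the following property. For each $\alpha\in(1,\alpha_0)$ there are a holomorphic Brody curve $f\colon\C\to\CP^2$ with $T_f(r)=O(r^\alpha)$, two distinct lines $L_1,L_2$ not containing $f(\C)$, and radii $r_j\to\infty$ such that
\[
T_f(r_j)-N_f(r_j,L_1)-N_f(r_j,L_2)\ge r_j^{\,1+\theta(\alpha-1)}.
\]
\end{thm}

Thus the error in \eqref{main} is $O(r^{1-\theta}T_f(r)^\theta)$ for $\theta=\frac12$ and for no smaller $\theta$. The exponent $\sqrt\alpha=1+\frac12(\alpha-1)+O((\alpha-1)^2)$ is sharp to first order at $\alpha=1$, and the conjectured $O(r)$ fails by a power of $r$. We do not determine the best bound in terms of $r$ alone. The two theorems place its exponent in $(1,\sqrt2\,]$.

We now describe the proofs. The error in \eqref{main} comes from the interface between the region where $f$ is close to $L_i$ and the region where it is close to $L_j$. A piece of the interface contributes only if it has large harmonic measure from both sides. Lemma \ref{count} bounds the number of such pieces by means of Hilbert's inequality. Two-sided questions on harmonic measure go back at least to \cite{BCGJ}, and two-sided spectra of random curves appear in \cite{Dup}. Strong one-sided bounds were recently obtained in \cite{BIPS}; we do not use them. To reach the situation of Lemma \ref{count}, we remove the intersection points by an obstacle problem and absorb the almost complex perturbation by a stopping time argument. For Theorem \ref{B} the interface is a Julia set close to a circle, in the spirit of Ruelle \cite{Ru}.

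\medskip
\noindent\emph{Organization of the paper.} Section \ref{s2} constructs the line potentials. Section \ref{s3} contains the two-sided counting lemmas. Theorems \ref{A} and \ref{B} are proved in Sections \ref{s4} and \ref{s5}.

\medskip
\noindent\emph{Notation and conventions.} We write $\D(a,r)$ for a disc, $\D_r=\D(0,r)$, and $M_r$ for the mean over $\partial\D_r$. Integrals without a differential are taken against area, and $\mathcal D(u)=\int|\nabla u|^2$. The $n$-th largest of $x_1,\dots,x_q$ is $x_{(n)}$. The letters $C,c$ denote positive constants. They are absolute in Section \ref{s3}, and may depend on $J$, $f$ and the $L_i$ in Sections \ref{s2} and \ref{s4}.

\section{Line potentials for Brody curves}\label{s2}

We treat the two settings of Theorem \ref{A} together.
\begin{itemize}
\item[(J)] $n=2$ and the $L_i$ are $J$-lines, that is, $J$-holomorphic spheres of degree one, no three of which have a common point. By \cite{Gr} they are embedded, and any two meet transversally at a single point.
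\item[(H)] The target is the standard $\CP^n$ and the $L_i$ are hyperplanes in general position.
\end{itemize}
Lines have $\omega_\FS$-area $1$, and
\[
T_f(r)=\int_1^r\frac{dt}t\int_{\D_t}f^*\omega_\FS,\qquad N_f(r,L)=\int_1^r f^*[L](\D_t)\,\frac{dt}t .
\]

The equation in (a) below is a smoothed form of Duval's Poincar\'e--Lelong formula \cite{Du}. Part (c) uses the Hopf lemma as in \cite{E1,CD}.

\begin{lem}\label{pot}
There are smooth functions $w_i,\nu_i,\mu\ge0$, smooth vector fields $F_i$ (zero in case {\rm(H)}), and a $1$-Lipschitz function $d\ge1$ on $\C$ such that:
\begin{itemize}
\item[(a)] $\Delta w_i=\mu-\nu_i+\Div F_i$;
\item[(b)] $|F_i|^2\le C\mu$, $\ \mu\le Cd^{-2}$ and $|\Div F_i|\le Cd^{-1}$;
\item[(c)] each closed disc $\overline\D(z,d(z)/2)$ contains a point where $w_{(n)}\le Cd(z)$;
\item[(d)] $\frac1{2\pi}\int\log^+\frac r{|z|}\,\mu=T_f(r)+O(r)$, $\ \frac1{2\pi}\int\log^+\frac r{|z|}\,\nu_i=N_f(r,L_i)+O(r)$, and $M_r(w_i)\le T_f(r)+O(r)$.
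\end{itemize}
\end{lem}

\begin{proof}
Choose a smooth section $\sigma_i$ of $\mathcal O(1)$ with $\|\sigma_i\|\le1$ which vanishes exactly on $L_i$, transversally and with $J$-complex linear derivative. In case (H), take a linear form. In case (J), take the tautological section of the complex normal bundle over a tubular neighbourhood of $L_i$. It extends to a section of a line bundle whose Chern class is dual to $L_i$, and this bundle is isomorphic to $\mathcal O(1)$. For the Fubini--Study connection, the $J$-antilinear part of $\nabla\sigma_i$ is then $O(\|\sigma_i\|)$.

The pulled-back connection makes $f^*\mathcal O(1)$ a holomorphic bundle. A holomorphic frame $e$ has norm $\exp(-u)$, where $\Delta u=\hat\mu$ is the density of $2\pi f^*\omega_\FS$. Taming gives $\hat\mu\asymp\|df\|^2$. Write $\sigma_i\circ f=se$, so that $s_{\bar z}=As$ with $|A|\le C\|df\|$. By the similarity principle, $s$ is locally a holomorphic function times $\exp\varphi$, where $\varphi$ is continuous and $\varphi_{\bar z}=A$. Hence $\hat w_i=-\log\|\sigma_i\circ f\|$ satisfies (a) with $\hat\mu$, $\hat\nu_i=2\pi f^*[L_i]$ and $\hat F_i=-2(\operatorname{Re}A,\operatorname{Im}A)$.

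Around each of the finitely many points where $n$ of the $L_i$ meet, take a small coordinate ball $\{|x|<\epsilon\}$, the closures being disjoint. We may assume that Chirka's function $\log|x|+C|x|$ is plurisubharmonic there \cite[Lemma 3]{GS}. We may also assume that Gromov's Schwarz lemma holds \cite{Si}: if $f$ maps $\D(z,\delta)$ into the ball, then $\|df(z)\|\le C/\delta$. Let $Z$ be the set of points mapped outside all the balls. It is nonempty because $f$ is nonconstant. With $d=1+\dist(\cdot,Z)$ we get $\|df\|\le C/d$.

On $Z$ we have $\hat w_{(n)}\le C$. If $\delta=\dist(z,Z)>0$, then on $\D(z,\delta)$ the function
\[
k=\log\epsilon+C\epsilon-(\log|x|+C|x|)\circ f
\]
is nonnegative and superharmonic, and $\hat w_{(n)}\le k+C$ by transversality. It vanishes at a boundary point, where $|\nabla k|\le C$. Comparison with $\log(\delta/|\cdot-z|)$ on the outer annulus gives $\min_{\overline\D(z,\delta/2)}k\le C\delta$. So (c) holds for the $\hat w_i$.

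Now convolve $\hat w_i,\hat\mu,\hat\nu_i,\hat F_i$ with a smooth radial probability density supported in $\D_1$. This gives (a) and (b). We have $w_i-\hat w_i=\mathcal K*\Delta\hat w_i$ for a compactly supported $\mathcal K\ge0$ with integrable gradient. Hence $w_i\le\hat w_i+C$, which gives (c).

Jensen's formula applied to (a) bounds $M_r(w_i)$ by $\frac1{2\pi}\int\log^+\frac r{|z|}\,\mu+O(r)$ and shows that $\nu_i(\D_r)=O(r^2)$. Convolution changes $\log^+\frac r{|z|}-\log^+\frac1{|z|}$ only on $\overline\D_2$, by $O(1)$, and on $\{||z|-r|\le1\}$, by $O(1/r)$. This proves (d).
\end{proof}

We will use the classical solution of the obstacle problem.

\begin{lem}[{\cite[Chapter 1]{Fr}}]\label{obs}
Let $\Lambda$ be smooth on a closed disc $B$ and let $\varphi\ge0$ be smooth on $\partial B$. There is $h\ge0$, in $W^{2,p}(B)$ for all $p<\infty$, with boundary values $\varphi$ and
\[
\Delta h=\Lambda\mathbf 1_{\{h>0\}}\le\Lambda\quad\text{a.e.}
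\]
Moreover $h\le w$ for every smooth $w\ge0$ with the same boundary values and $\Delta w\le\Lambda$.
\end{lem}

\section{Two-sided counting and the perturbed counting lemma}\label{s3}

In this section $\kappa\in[1,2]$, and $B_1,\dots,B_N\subset\D_3$ are discs of radius $\rho$ whose centres $z_j$ are $\rho/2$-separated. Hyperbolic metrics have curvature $-1$. We use Koebe's estimates and standard facts on harmonic measure from \cite{GM}.

\begin{lem}\label{count}
Let $\Omega_1,\Omega_2\subset\D_{10}$ be disjoint open sets, and let $\omega_i$ be the harmonic measure of $\partial\D_{10}$ in $\Omega_i$. Suppose that, for $i=1,2$, every $B_j$ contains a point of $\Omega_i$ where $\omega_i\ge e^{-\ell_i}$, with $\ell_i\ge0$. Then
\[
N\le C\rho^{-\kappa/2}\,e^{(\ell_1+\ell_2)/(4\kappa)}.
\]
\end{lem}

\begin{proof}
We may assume that $\rho<1/3$. Passing to a fixed fraction of the discs, we may also assume that the centres are $A\rho$-separated for a large absolute constant $A$.

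Discard the components of $\Omega_1$ and $\Omega_2$ that do not reach $\partial\D_{10}$. Add to each remaining component the insides of all Jordan curves it contains. The components become simply connected, and $\omega_i$ does not decrease. They remain disjoint, since a component reaching $\partial\D_{10}$ cannot lie inside a Jordan curve of another.

\smallskip
\emph{Choice of poles.} Let $a\in\D_3$ lie in a component $W$, with $\omega_i(a)\ge e^{-\ell_i}$. Let $\varrho$ be the hyperbolic distance of $W$. Extended by zero, the Green function $g=\log\coth\frac12\varrho(a,\cdot)$ has Laplacian $2\pi$ times harmonic measure away from $a$. Testing against a cutoff near $\partial\D_{10}$ and using the maximum principle gives $e^{-\ell_i}\le C\max_{|z|=8}g$. So $\varrho(a,\zeta)\le\ell_i+C$ for some $\zeta\in W$ with $|\zeta|=8$.

Run along the geodesic $\zeta(t)$ from $\zeta$ to $a$ at unit speed. Its Euclidean speed is at most $2\dist(\zeta(t),\partial W)$. Hence, before it enters $\D_7$, there is a time $t$ at which this distance is at least $\frac12(1+t)^{-2}$. Put $l=\lfloor t\rfloor$ and move $\zeta(t)$ to a nearest point $\zeta_i$ of the grid $\frac1{100}(1+l)^{-2}\mathbb Z^2$. Then $|\zeta_i|\ge6$ and $\varrho(a,\zeta_i)\le\ell_i+C_0-l$, with $C_0$ absolute.

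In this way each $B_j$ receives poles $\zeta_1,\zeta_2$, lying in components $W_1,W_2$, and integers
\[
k_i=\bigl\lfloor\ell_i+C_0-\varrho(\zeta_i,\overline B_j\cap W_i)\bigr\rfloor\ge0 .
\]
For given $k_i$ there are at most $C(1+k_i)^5$ possible poles $\zeta_i$. Consider $m\ge3$ discs with the same data $(\zeta_1,\zeta_2,k_1,k_2)$, and put $\delta_i=\ell_i+C_0-k_i\ge0$. We will prove
\begin{equation}\label{class}
(\log m-1)^2\le\Bigl(\log\frac1\rho+C\Bigr)\Bigl(\frac{\delta_1+\delta_2}2+C\Bigr).
\end{equation}
Since $\sqrt{xy}\le\frac\kappa2x+\frac1{2\kappa}y$, this yields $m\le C\rho^{-\kappa/2}e^{(\delta_1+\delta_2)/(4\kappa)}$, which is also true for $m\le2$. Summing over the data then proves the lemma.

\smallskip
\emph{Separating arcs.} Let $\gamma_j^i$ be the geodesic of $W_i$ from $\zeta_i$ to a nearest point $a_j^i$ of $\overline B_j\cap W_i$. Its length lies in $[\delta_i-1,\delta_i]$. If it met $\overline B_k$ with $k\ne j$, it would do so within hyperbolic distance $1$ of $a_j^i$. Since $\dist(a_j^i,\partial W_i)\le2\rho$, Koebe's theorem rules this out for $A$ large. In particular none of these geodesics contains another, so $\gamma_j^i\cap\gamma_k^i=\{\zeta_i\}$.

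Therefore the sets $\gamma_j=\gamma_j^1\cup[a_j^1,a_j^2]\cup\gamma_j^2$ are simple arcs from $\zeta_1$ to $\zeta_2$, disjoint apart from their endpoints. They cut the sphere into $m$ sectors. Number them consecutively, starting from the sector containing $\infty$.

Choose $x_k\in[a_k^1,a_k^2]\setminus(W_1\cup W_2)$. The complement of $W_1\cup W_2$ in the sphere is connected. So it contains a continuum $A_k\subset\overline\D(z_k,3\rho)$ joining $x_k$ to $\partial\D(z_k,3\rho)$.

\smallskip
\emph{Test functions.} Map $W_i$ conformally onto the strip $\{|y|<\pi/2\}$ so that $\gamma_j^i$ goes to a real interval $I$. Then $|I|\le\delta_i$, and the function $(1-2|y|/\pi)(1-\dist(x,I))_+$ has Dirichlet integral at most $\frac4\pi\delta_i+C$. Pull it back to $W_i$ and extend it by zero.

Let $e_j$ be the maximum of these two functions ($i=1,2$), of a cutoff equal to $1$ on $B_j$ and supported in $2B_j$, and of a cutoff equal to $0$ on $\D_4$ and to $1$ off $\D_5$. Then $e_j$ is continuous, equals $1$ on $\gamma_j$ and off $\D_5$, vanishes on $A_k$ for $k\ne j$, and
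\[
\mathcal D(e_j)\le\tfrac4\pi(\delta_1+\delta_2)+C .
\]
Close up every $\gamma_j$ by one fixed arc in $\{|z|\ge6\}$, and let $n_j(z)$ be the winding number of the resulting loop. Since $n_j$ is locally constant on $\{e_j<1\}$, the function $\theta_j=(-1)^{n_j}(1-e_j)$ is continuous and lies in $W^{1,2}$, with $\mathcal D(\theta_j)=\mathcal D(e_j)$.

For distinct $j,k,l$, the point $x_k$ is inside the Jordan curve $\gamma_j\cup\gamma_l$ exactly when $k$ is between $j$ and $l$. Hence $\theta_j=\pm\operatorname{sign}(j-k)$ on $A_k$ for all $j\ne k$, where the sign $\pm$ depends only on $k$. Put
\[
u_k=\sum_{j\ne k}\frac{\theta_j}{j-k},\qquad b_k=\sum_{j\ne k}\frac1{|j-k|}.
\]
Then $u_k=\pm b_k$ on $A_k$, and $u_k=0$ off $\D_5$. The mean of the $b_k$ is at least $\frac2m\log m!\ge2(\log m-1)$.

Hilbert's inequality $\sum_k|\sum_{j\ne k}c_j/(j-k)|^2\le\pi^2\sum_j|c_j|^2$ (see \cite{HLP}), applied pointwise to the gradients, gives
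\begin{equation}\label{up}
\frac1m\sum_k\mathcal D(u_k)\le4\pi(\delta_1+\delta_2)+C .
\end{equation}

For a lower bound, split $\mathcal D(u_k)=\mathcal D'+\mathcal D''$ into the parts inside and outside $\D(z_k,3\rho)$. On some circle $|z-z_k|=t$ with $t\in[\rho,3\rho]$, the oscillation of $u_k$ is at most $C\sqrt{\mathcal D'}$. This circle meets $A_k$. So the mean of $u_k$ over $|z-z_k|=3\rho$ is $\pm b_k+O(\sqrt{\mathcal D'})$. As $u_k=0$ on $|z-z_k|=8$, that mean is at most $(\frac1{2\pi}\mathcal D''\log\frac8{3\rho})^{1/2}$ in modulus. By Cauchy--Schwarz,
\[
b_k^2\le\frac{\log(1/\rho)+C}{2\pi}\,\mathcal D(u_k).
\]
Averaging over $k$ and using \eqref{up} gives \eqref{class}.
\end{proof}

We need a version that tolerates a small failure of subharmonicity.

\begin{lem}\label{pert}
Let $V_1,V_2$ be continuous on $\overline\D_{10}$, with $0\le V_i\le U$, $V_1V_2=0$ and $\Delta V_i\ge-\tau$. Let $\lambda_1,\lambda_2>0$ and $\lambda=\min(\lambda_1,\lambda_2)$, and assume $0\le\tau\le\lambda/(10\rho^2)$. If $\sup_{B_j}V_i>\lambda_i$ for all $i,j$, then
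\[
N\le\frac C\lambda\int\tau+C\rho^{-\kappa/2}\Bigl(\frac{U^2}{\lambda_1\lambda_2}\Bigr)^{1/(4\kappa)}.
\]
\end{lem}

\begin{proof}
Replace $V_i$ by $(V_i-\epsilon)_+$ with $\epsilon$ small. Then $V_i$ vanishes in $\D_{10}\setminus\Omega_i$, where $\Omega_1,\Omega_2$ are disjoint and each is the trace on $\D_{10}$ of the interior of a finite union of squares. Let $p_i$ solve $-\Delta p_i=\tau$ in $\Omega_i$ with zero boundary values, and extend it by zero. The maximum principle gives $V_i\le U\omega_i+p_i$.

Lemma \ref{count}, with $e^{-\ell_i}=\lambda_i/(2U)$, counts the discs on which $p_1\le\lambda_1/2$ and $p_2\le\lambda_2/2$. Suppose instead that, say, $p_1>\lambda/2$ somewhere in $B_j$. Both $p_1$ and $V_2$ have Laplacian at least $-\lambda/(10\rho^2)$. So every circle $|z-z_j|=t$ with $\rho\le t\le2\rho$ contains a point where $p_1\ge\lambda/4$. It also contains a point where $V_2>0$, and there $p_1=0$. Thus $\min(p_1,\lambda)$ has Dirichlet integral at least $c\lambda^2$ in $2B_j$. The discs $2B_j$ have bounded overlap, and
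\[
\mathcal D(\min(p_1,\lambda))=\int\min(p_1,\lambda)\,\tau\le\lambda\int\tau .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s4}

Fix $\kappa\in[1,2]$; no constant will depend on it. Put $\Psi_R=(1-|z|^2/R^2)_+$. We will prove that, for $R\ge1$,
\begin{equation}\label{goal}
\int\Psi_R\Bigl((q-n+1)\mu-\sum_i\nu_i\Bigr)\le CR^{\kappa/2}\bigl(R+T_f(R)\bigr)^{1/(2\kappa)}.
\end{equation}

\subsection*{Step 1: Removing the intersection points}
Let $h_i$ be given by Lemma \ref{obs} on $\overline\D_R$, with $\Lambda=\mu+\Div F_i$ and boundary values $w_i$. Then $0\le h_i\le w_i$ and
\begin{equation}\label{h}
\Delta h_i=\mu+\Div F_i-\nu_i',\qquad\nu_i'\ge0,\qquad\nu_i'=0\ \text{ on }\{h_i>0\}.
\end{equation}
Green's formula gives $\int\Psi_R(\nu_i'-\nu_i)=\int_{\D_R}(w_i-h_i)\Delta\Psi_R\le0$. So it suffices to estimate $\int\Psi_R\Gamma$, where
\[
\Gamma=(q-n+1)\mu-\sum_i\nu_i' .
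\]

The solution of $\Delta p=\Div F$ with zero boundary values on a disc of radius $s$ satisfies
\begin{equation}\label{green}
|p|\le Cs\sup|F|,
\end{equation}
because the gradient of the Green kernel has $L^1$ norm $O(s)$. Take $F=F_i$ on $\D_R$. Then $h_i-p$ is subharmonic on $\{h_i>0\}$, so $h_i$ is at most the Poisson integral of $w_i$ plus $CR$. By Lemma \ref{pot}(d), there is a harmonic function $\mathcal U$ on $\D_R$ with
\begin{equation}\label{U}
h_i\le\mathcal U\ \text{ for all }i,\qquad\mathcal U\ge R,\qquad\mathcal U(0)\le C(R+T_f(R)).
\end{equation}

Let $\mathcal R=\{z:R-|z|\ge2d(z)\}$. For $z\in\mathcal R$ we have $h_i\ge0$ and $|\Delta h_i|\le C/d(z)$ on $\D(z,\frac34d(z))$. Harnack's inequality and Lemma \ref{pot}(c) therefore give
\begin{equation}\label{har}
|\nabla h_i|\le C(1+h_i/d),\qquad h_{(n)}\le Cd\qquad\text{on }\mathcal R.
\end{equation}

\subsection*{Step 2: Subharmonic approximation of differences}

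\begin{lem}\label{approx}
Let $v=h_i-h_j$, and let $B\subset\mathcal R$ be a closed disc of radius $s\ge1$. There is a continuous subharmonic function $u$ on $B$ with $v_+-Cs^{2/3}\le u\le v_+$.
\end{lem}

\begin{proof}
By \eqref{h}, $\Delta v\ge\Div(F_i-F_j)$ on $\{v>0\}$. In case (H), take $u=v_+$. In case (J), suppose first that $d\ge s$ on $B$. Solve $\Delta p=\Div(F_i-F_j)$ with zero boundary values. By \eqref{green} and Lemma \ref{pot}(b) we have $|p|\le C_1$, and $u=(v-p-C_1)_+$ works.

Otherwise $d\le3s$ on $B$, so $\min(h_i,h_j)\le Cs$ by \eqref{har}. Put $\delta=\frac12s^{-1/2}$ and $v'=h_i-(1-\delta)h_j$. Then $0\le v'_+-v_+\le C\sqrt s$. On $\{v'>0\}$,
\[
\Delta v'\ge\delta\mu+\Div F,\qquad\text{where }F=F_i-(1-\delta)F_j\ \text{ and }\ |F|^2\le C_2\mu,\quad C_2\ge1.
\]
Let $p\ge0$ be given by Lemma \ref{obs} on $B$, with $\Lambda=\delta\mu+\Div F$ and zero boundary values. Then $(v'-p)_+$ is subharmonic, so it remains to bound $p$.

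Test the equation for $p$ against $e^{tp}-1$, with $t=2\delta/C_2$:
\[
t\int e^{tp}|\nabla p|^2+\delta\int(e^{tp}-1)\mu=t\int e^{tp}\nabla p\cdot F\le\frac t2\int e^{tp}|\nabla p|^2+\delta\int e^{tp}\mu .
\]
Thus $\int_Be^{tp}|\nabla p|^2\le C_2\int_B\mu\le Cs^2$. Poincar\'e's inequality gives $\int_B(e^{tp/2}-1)^2\le Cs^4$. By Jensen's inequality, the mean of $p$, extended by zero, over any unit disc is at most $Ct^{-1}\log(2s)$. The extension satisfies $\Delta p\ge-C$ on $\C$. Hence $p\le C\sqrt s\log(2s)\le Cs^{2/3}$, and we take $u=(v'-p)_+-C\sqrt s$.
\end{proof}

\subsection*{Step 3: A stopping time}
Let $Q_0$ be a square whose side $S\ge1$ is a power of $2$. Assume that the concentric closed disc $B_0$ of radius $10S$ lies in $\mathcal R$ and that $d\le CS$ on it. Let $U\ge S$ bound all the $h_i$ on $B_0$, and put
\[
E=S^{\kappa/2}U^{1/(2\kappa)}\ge S .
\]
For a dyadic subsquare $Q$ of side $s\ge1$, let $Q^*$ and $Q^{**}$ be the concentric discs of radii $2s$ and $3s$. If $Q$ is a child of $P$, then $\overline{Q^{**}}\subset P^*$.

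Let $K$ be a large constant. Call $Q$ \emph{good} if there is a set $I$ of $n-1$ indices such that
\begin{equation}\label{good}
h_j-h_i\le Ks^{9/10}\quad\text{on }Q^*\qquad(i\in I,\ j\notin I),
\end{equation}
and \emph{bad} otherwise.

Unit squares are good. Indeed, let $I$ index the $n-1$ largest values at the centre $z$. By \eqref{har}, there is $C_1$ such that $h_j<C_1d(z)$ on $Q^*$ for $j\notin I$, and all the functions $\min(h_i,C_1d(z))$ are $C$-Lipschitz on $Q^*$. This gives \eqref{good}.

If $Q$ is bad, there is a pair $i,j$ with
\begin{equation}\label{bad}
\sup_{Q^*}(h_i-h_j)>Ks^{9/10}/q\qquad\text{and}\qquad\sup_{Q^*}(h_j-h_i)>Ks^{9/10}/q .
\end{equation}
Suppose not, and draw an arrow $i\to j$ when $\sup_{Q^*}(h_j-h_i)>Ks^{9/10}$. An arrow $i\to j$ then forces $h_i-h_j\le Ks^{9/10}/q$ on $Q^*$. In a cycle, summing this over all arrows but one contradicts the remaining arrow. So the indices can be ordered with all arrows pointing upwards, and the top $n-1$ of them satisfy \eqref{good}, a contradiction.

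In case (J), call a bad square \emph{heavy} if at some point of $Q^*$ one function $h_i$ exceeds all the others by more than $Ks^{9/5}$. Since $I=\{i\}$ fails \eqref{good}, there is then $j$ with
\begin{equation}\label{heavy}
\sup_{Q^*}(h_i-h_j)>Ks^{9/5}\qquad\text{and}\qquad\sup_{Q^*}(h_j-h_i)>Ks^{9/10}.
\end{equation}
In case (H), no square is called heavy.

Let $\mathcal T$ be the family of bad squares all of whose ancestors in $Q_0$ are bad. Let $N_s$ be the number of its members of side $s$, and $N_s'$ the number of heavy ones among them. Sums over $s$ and $t$ below run over powers of $2$ in $[1,S]$.

\begin{lem}\label{tree}
If $K$ is a large enough constant, then $X:=\sum_s(s^{9/10}N_s+sN_s')\le CE$.
\end{lem}

\begin{proof}
In this proof the constants do not depend on $K$. We may assume that $Q_0$ is bad. Fix $s$ and $v=h_i-h_j$. We glue the approximations of Lemma \ref{approx} by taking maxima, as in Richberg's method \cite{Ri}.

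Let $u_0$ approximate $v_+$ on $B_0$. For $Q\in\mathcal T\setminus\{Q_0\}$ of side $t\ge s$, let $u_Q$ approximate $v_+$ on $\overline{Q^{**}}$. Choose $\psi_Q\ge0$ vanishing on $Q^*$ and equal to $1$ near $\partial Q^{**}$, with $|\Delta\psi_Q|\le Ct^{-2}$. On $B_0$ put
\[
V_1=\max\bigl\{0,\ u_0,\ u_Q-C_1t^{2/3}\psi_Q\bigr\},
\]
where at each point we use those $Q$ for which $Q^{**}$ contains it. For $C_1$ large, the term of $Q$ is smaller near $\partial Q^{**}$ than the term of its parent. So $V_1$ is continuous and $0\le V_1\le v_+$. Moreover $V_1\ge v_+-Cs^{2/3}$ on $Q^*$ for each $Q\in\mathcal T$ of side $s$. Finally $\Delta V_1\ge-\tau$, where $\tau=C\sum_Qt^{-4/3}\mathbf 1_{Q^{**}}$ satisfies
\[
\tau\le Cs^{-4/3},\qquad\int\tau\le C\Sigma_s,\qquad\Sigma_s:=\sum_{t\ge s}t^{2/3}N_t .
\]
Construct $V_2$ from $-v$ in the same way. Then $V_1V_2=0$.

Rescale $B_0$ to $\overline\D_{10}$ and apply Lemma \ref{pert} to the discs $Q^*$, with $\rho=2s/S$. Take for $\lambda_1,\lambda_2$ half the thresholds in \eqref{bad}, or in \eqref{heavy}. The hypotheses hold when $K$ is large. Summing over the pairs $i,j$ gives
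\[
N_s\le\frac{C\Sigma_s}{Ks^{9/10}}+CEs^{-\frac\kappa2-\frac9{20\kappa}},\qquad
N_s'\le\frac{C\Sigma_s}{Ks^{9/10}}+CEs^{-\frac\kappa2-\frac{27}{40\kappa}}.
\]
For $\kappa\ge1$ we have $\frac\kappa2+\frac9{20\kappa}\ge\frac{19}{20}$ and $\frac\kappa2+\frac{27}{40\kappa}\ge\frac{11}{10}$. Therefore
\[
X\le\frac CK\sum_ss^{1/10}\Sigma_s+CE\le\frac CK\sum_tt^{\frac23+\frac1{10}}N_t+CE\le\frac CKX+CE .
\]
Since $X$ is finite, the lemma follows.
\end{proof}

\subsection*{Step 4: The local estimate}
From now on $K$ is fixed.

\begin{pro}\label{local}
Let $\chi\ge0$ be smooth and supported in $Q_0$, with $|D^l\chi|\le CS^{-l}$ for $l\le2$. Then $\int\chi\Gamma\le CE$.
\end{pro}

\begin{proof}
Write $h_I=\sum_{i\in I}h_i$, $h^*=\max_{|I|=n-1}h_I$ and $h^\flat=\sum_ih_i-h^*$. By \eqref{har}, $0\le h^\flat\le CS$ on $B_0$, so $\int\chi\Delta h^\flat\le CS$. For every $I$ with $n-1$ elements, \eqref{h} gives
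\begin{equation}\label{id}
\Gamma-\Delta h^\flat=\Delta(h^*-h_I)-\sum_{j\notin I}\Div F_j-\sum_{i\in I}\nu_i' .
\end{equation}

The maximal good squares tile $Q_0$. List them as $Q_1,Q_2,\dots$ in order of decreasing size. Let $\chi_k$ be a standard cutoff equal to $1$ on $Q_k$ and supported in $2Q_k$. Following Harvey and Polking \cite{HP}, put $\phi_k=\chi\chi_k\prod_{l<k}(1-\chi_l)$, so that $\sum\phi_k=\chi$.

Fix one of these squares $Q$, with side $s$, function $\phi$, and set $I$ as in \eqref{good}. A point lies in boundedly many $2Q_l$ of each size, so $|D^2\phi|\le Cs^{-2}$. Since $\phi\ge0$, also $|\nabla\phi|\le C\sqrt\phi/s$. On $Q^*$ we have $0\le h^*-h_I\le Cs^{9/10}$. By \eqref{id} and Lemma \ref{pot}(b),
\[
\int\phi(\Gamma-\Delta h^\flat)\le Cs^{9/10}+Y,
\]
where $Y=0$ in case (H), and
\[
Y=C\Bigl(\int\phi\mu\Bigr)^{1/2}-\int\phi\nu_i'\qquad\text{in case (J), with }I=\{i\}.
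\]

We always have $Y\le Cs$. We claim that $Y\le Cs^{9/10}$ if $Q$ has a parent which is not heavy. If $d\ge s$ on $Q^*$, then $\int\phi\mu\le C$ and the claim holds. Otherwise $d\le5s$ on $Q^*$, so $h_i\le h_{(2)}+K(2s)^{9/5}\le Cs^{9/5}$ there. Testing \eqref{h} against $\phi$ gives $\int\phi\mu\le\int\phi\nu_i'+Cs^{9/5}$. The claim follows, because $C\sqrt y-y$ is bounded above for $y\ge0$.

Either $Q=Q_0$, or $Q$ is one of the four children of a member of $\mathcal T$. Summing over $Q$ gives $\int\chi\Gamma\le CS+CX\le CE$.
\end{proof}

\subsection*{Step 5: End of the proof}
Take a Whitney partition of unity $\sum\chi_\alpha=1$ on $\D_R$. Each $\chi_\alpha\ge0$ is supported in a square $Q_\alpha$ whose side $S_\alpha$ is a power of $2$, with
\[
c(R-|z|)\le S_\alpha\le10^{-3}(R-|z|)\quad\text{on }Q_\alpha .
\]
The squares have bounded overlap, and $|D^l\chi_\alpha|\le CS_\alpha^{-l}$. Fix a large constant $A$.

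If $R-|z|<Ad$ throughout $Q_\alpha$, then $\Psi_R\Gamma\le C\Psi_R\mu\le C/R$ there. These squares contribute at most $CR$ in total.

Every other square satisfies the assumptions of Step 3. By Harnack's inequality we may take $U=C\mathcal U(z_\alpha)$, where $z_\alpha$ is its centre. Proposition \ref{local}, applied to $\chi=(R/S_\alpha)\Psi_R\chi_\alpha$, gives
\[
\int\Psi_R\chi_\alpha\Gamma\le C\,\frac{S_\alpha}R\,S_\alpha^{\kappa/2}\,\mathcal U(z_\alpha)^{1/(2\kappa)}.
\]
There are at most $CR/S$ squares of side $S$. By Harnack's inequality and the mean value property, their values $\mathcal U(z_\alpha)$ have sum at most $C(R/S)\,\mathcal U(0)$. By concavity they contribute at most $CS^{\kappa/2}\mathcal U(0)^{1/(2\kappa)}$. Summing over dyadic $S\le R$ and using \eqref{U} proves \eqref{goal}.

Now $\log^+\frac r{|z|}=\frac12\Psi_r+\int_0^r\Psi_R\,\frac{dR}R$, and for $R\le1$ the left side of \eqref{goal} is at most $CR^2$. With Lemma \ref{pot}(d) we obtain, uniformly in $\kappa\in[1,2]$,
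\[
(q-n+1)T_f(r)\le\sum_iN_f(r,L_i)+Cr^{\kappa/2}(r+T_f(r))^{1/(2\kappa)}.
\]
If $T_f(r)\ge r$, choose $\kappa=\sqrt{\log T_f(r)/\log r}$. This lies in $[1,2]$ for large $r$, since $T_f(r)=O(r^2)$, and it gives \eqref{main}. If $1\le T_f(r)\le r$, then $T_f(r)\le\exp\sqrt{\log r\log T_f(r)}$ and \eqref{main} is trivial. The particular forms of the error follow from the inequality of arithmetic and geometric means and from the growth bounds on $T_f$. \qed

\section{Proof of Theorem \ref{B}}\label{s5}

For a smooth function $v$, put
\[
\mathcal G(v)=M_1(|v|)-\frac1{2\pi}\int\log^+\frac1{|z|}\,|\Delta v| .
\]
We first construct functions for which $\mathcal G$ is large, and then turn them into a Brody curve.

\begin{pro}\label{model}
Let $0<\theta<\frac12$. There are $b,C\ge1$ such that, for arbitrarily large $A$, there is a smooth $v$ supported in $\{\frac13\le|z|\le3\}$ with $\mathcal G(v)\ge A^\theta$ and
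\[
\|v\|_\infty+\|\Delta v\|_1\le CA,\qquad|D^2v|\le A^b,\qquad|\nabla v|\le C\ \text{ wherever }|v|\le A^{-b}.
\]
\end{pro}

\subsection*{Step 1: A Julia set}
Let $0<a\le\frac1{10}$ and $\beta=\frac{1-a^2}{1+a^2}$. As $a\to0$, the ratio $\log(1+a^2)/\log(1/\beta)$ tends to $\frac12$. So we may fix $a$ and a small $\epsilon>0$ with
\begin{equation}\label{eps}
\log(1+a^2)-3\epsilon>\theta\log(1/\beta).
\end{equation}
For a large integer $p$, consider
\[
\Phi(z)=z\,\xi(z),\qquad\xi(z)=\frac{z^p+a}{1-az^p}.
\]
Conjugation by $1/z$ replaces $a$ by $-a$. The disc $\{|z|^p\le\frac12\}$ contains all zeros of $\Phi$, and $|\xi|\le\frac23$ on it. The symmetric statement holds on $\{|z|^p\ge2\}$. For $p$ large there is no critical point between these two discs.

Hence $\Phi$ is hyperbolic, and its Fatou set has exactly two components, $W_+\ni0$ and $W_-\ni\infty$. Its Julia set $\mathcal J\subset\{\frac12<|z|^p<2\}$ is therefore a Jordan curve \cite[Theorem VI.2.1]{CG}. Let $g_\pm$ be the Green functions of $W_\pm$ with poles $0$ and $\infty$, extended by zero.

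We claim that, in a neighbourhood of $\mathcal J$ depending on $p$,
\begin{equation}\label{mult}
|\Phi'|=p\,\frac{|1-a\xi||1+a\xi|}{1+a^2}\,e^{O(1/p)},\qquad
\frac{g_\pm\circ\Phi}{g_\pm}=p\,\frac{|1\mp a\xi|^2}{1-a^2}\,e^{O(1/p)}\ \text{ in }W_\pm .
\end{equation}
The first formula is a direct computation using $|\xi|=1+O(1/p)$.

For the second, let $\psi\colon W_+\to\D_1$ be the Riemann map with $\psi(0)=0$ and $\psi'(0)>0$. It commutes with the reflections in the lines $\arg z=k\pi/p$ and preserves the sectors between them. So $\psi(z)/z=1+O(1/p)$ near $\mathcal J$. By symmetry, $\psi$ conjugates $\Phi$ to $w\,\mathfrak b(w^p)$, where $\mathfrak b$ is an automorphism of the disc with $\mathfrak b(0)=a$. As $z\to\mathcal J$, the ratio $g_+\circ\Phi/g_+$ is uniformly asymptotic to $1+p|\mathfrak b'|$. Moreover $|\mathfrak b'|=|1-a\mathfrak b|^2/(1-a^2)$, and $\mathfrak b(\psi^p)=\psi\circ\Phi/\psi=\xi+O(1/p)$. This proves the formula for $W_+$, and the one for $W_-$ follows by symmetry.

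Let $\eta=p^{-\ell}$ with $\ell$ a large integer, and let $x\in\mathcal J$. Let $m$ be the first integer with $\eta|(\Phi^m)'(x)|\ge\eta_0$, where $\eta_0=\eta_0(p)$ is small. Then $m=\ell(1+O(1/\log p))+O_p(1)$.

By hyperbolicity and Koebe's theorem, $\Phi^m$ is univalent with bounded distortion on $\D(x,4\eta)$. For $\eta_0$ small, \eqref{mult} holds on all the intermediate images, and $\xi$ varies by at most $1/p$ on each. On a disc of fixed size centred on $\mathcal J$, the suprema of $g_\pm$ are bounded above and below. So, for $\eta/16\le t\le4\eta$,
\begin{equation}\label{size}
\log\Bigl(\frac1\eta\sup_{\D(x,t)}g_\pm\Bigr)=m\log\beta\pm\sum_{k<m}\log\Bigl|\frac{1+a\xi(\Phi^kx)}{1-a\xi(\Phi^kx)}\Bigr|+O(m/p)+O_p(1).
\end{equation}

Let $\varpi$ be the measure of maximal entropy \cite{Ly}. It is ergodic, has support $\mathcal J$, and gives equal weight to the $p+1$ inverse branches. The preimages of $y\in\mathcal J$ are the roots of $\Pi(z)=z^{p+1}+ayz^p+az-y$, and $\xi=y/z$ at each of them. The sum of $\log|1\pm a\xi|$ over these roots is $\log|\Pi(\mp ay)/\Pi(0)|=O(1)$. Hence $\int\log|1\pm a\xi|\,d\varpi=O(1/p)$.

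By Birkhoff's theorem, there is a set $\mathcal E\subset\mathcal J\cap\D(1,\frac14)$ of positive measure on which both sums $\sum_{k<m}\log|1\pm a\xi\circ\Phi^k|$ are $O(m/p)$ for all $m\ge m_0$. For $x\in\mathcal E$ and $\ell$ large, \eqref{mult} then gives
\begin{equation}\label{mass}
\varpi(\D(x,\eta))\le(p+1)^{-m}\le\eta\,(1+a^2)^{-m}e^{O(m/p)+O_p(1)}.
\end{equation}

\subsection*{Step 2: Proof of Proposition \ref{model}}
Let $H_+=\min(g_+,1)$. Let $H_-$ be the Green function of $W_-\cap\D_2$ with pole $-\frac32$, extended by zero and truncated at a high level. Both functions are continuous and supported in $\overline\D_2$. Their Laplacians are finite measures, nonnegative near the closure of $B=\D(3,\frac52)$. By the maximum principle, $H_\pm\asymp g_\pm$ near $\mathcal J$.

Fix $p$ large; constants may now depend on $p$. For all large $\ell$, \eqref{size} and \eqref{mass} give the following, with $A=\beta^{-\ell}e^{-\epsilon\ell}\le1/\eta$.
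\begin{itemize}
\item[(i)] For every $z$, the numbers $s_\pm=\sup_{\D(z,\eta)}H_\pm$ satisfy $A^2s_+s_-\le\eta^2$. (The product is zero if the disc misses $\mathcal J$.)
\item[(ii)] There are at least $\eta^{-1}(1+a^2)^\ell e^{-\epsilon\ell}$ points $x\in\mathcal J\cap\D(1,\frac14)$, mutually $\eta$-separated, with $A\sup_{\D(x,\eta/16)}H_\pm\ge\eta e^{-2\epsilon\ell}$ for both signs. (Take a maximal $\eta$-separated subset of $\mathcal E$.)
\end{itemize}

Let $\tilde H_\pm$ be the convolutions of $H_\pm$ with a fixed smooth radial bump, positive on the unit disc and rescaled to $\D_\eta$. Put
\[
v=A(\tilde H_+-\tilde H_-).
\]
Then $\|v\|_\infty+\|\Delta v\|_1\le CA$ and $|D^2v|\le C\eta^{-3}$. By Cauchy--Schwarz, $|\nabla\tilde H_\pm|^2\le C\eta^{-2}s_\pm\tilde H_\pm$. Where $|v|\le\eta^3$ we have $A\tilde H_\pm\le As_\mp+\eta^3$, so (i) gives $|\nabla v|\le C$ there. Since $1/\eta$ is a fixed power of $A$, these are the required bounds.

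Let $G$ be the Green function of $B$ with pole $3$, where $\tilde H_\pm$ vanish. We use $|x-y|=x+y-2\min(x,y)$ for both $v$ and $\Delta v$, and note that $A\min(\tilde H_+,\tilde H_-)\le\eta$ by (i). Jensen's formula for $\tilde H_\pm$ then gives
\[
\operatorname*{mean}_{\partial B}|v|-\frac1{2\pi}\int_BG|\Delta v|\ge\frac A\pi\int_BG\min(\Delta\tilde H_+,\Delta\tilde H_-)-2\eta .
\]

The standard comparison of the Green function with harmonic measure, a consequence of Beurling's estimate and the maximum principle, gives $\sup_{\D(x,t)}H_\pm\le C\Delta H_\pm(\D(x,4t))$ for $x\in\mathcal J$ and small $t$. So for each $x$ in (ii) we have $A\Delta\tilde H_\pm\ge c\eta^{-1}e^{-2\epsilon\ell}$ on $\D(x,\eta/4)$. These discs are disjoint and $G\ge c$ on them. The right side above is therefore at least $c(1+a^2)^\ell e^{-3\epsilon\ell}-2\eta$, which exceeds $A^\theta$ by \eqref{eps}. An affine change of variable taking $B$ to $\D_1$ completes the proof. \qed

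\subsection*{Step 3: Construction of the curve}
Apply Proposition \ref{model} with some $\theta'\in(\theta,\frac12)$, and let $1<\alpha<\alpha_0:=1+1/(100b)$. Choose a very rapidly increasing sequence of admissible $A_j$, with functions $v_j$. Put
\[
r_j=A_j^{1/(\alpha-1)},\qquad V_j(z)=r_jv_j(z/r_j),\qquad V=\sum_jV_j .
\]
The supports of the $V_j$ are disjoint. Writing $r=r_j$, we have
\begin{equation}\label{V}
\|V_j\|_\infty+\|\Delta V_j\|_1\le Cr^\alpha,\qquad|D^2V_j|\le r^{-0.99},\qquad|\nabla V_j|\le C\ \text{ wherever }|V_j|\le r^{0.99}.
\end{equation}

Cover the support of $V_j$ by $O(r^{0.6})$ squares $Q$ from a grid of side $r^{0.7}$. In each $Q$, place $\lfloor\frac1{4\pi}\int_Q(\Delta V_j)_\pm\rfloor$ points of sign $\pm$. There are at most $r^{0.41}$ points per square, so all of them can be taken $r^{0.49}$-separated. Let $\mathcal Z_j$ be the set of these points, and let $\mathcal Z=\mathcal Z^+\cup\mathcal Z^-$ be the union over $j$, split by sign. Put
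\[
P_\zeta(z)=(z-\zeta)^2-\tfrac1{16},\qquad X_j=\prod_{\zeta\in\mathcal Z_j}\bigl(P_\zeta/P_\zeta(0)\bigr)^{\pm1},
\]
the exponent being the sign of $\zeta$.

Compare $X_j'/X_j$ with $2\partial V_j(z)=\frac1{2\pi}\int\Delta V_j(\zeta)/(z-\zeta)$, square by square. A square at distance $t\ge r^{0.7}$ from $z$ contributes $O(1/t+r^{0.41}r^{0.7}/t^2)$ to the difference. The boundedly many other squares contribute $O(r^{0.7-0.98})$, apart from the term of the point $\zeta\in\mathcal Z_j$ nearest to $z$. Summing, we get
\[
X_j'/X_j=2\partial V_j\pm P_\zeta'/P_\zeta+O\bigl(r^{3/4}/(r+|z|)\bigr).
\]
Since $X_j(0)=1$, the product $X=\prod X_j$ converges to a meromorphic function. It has simple zeros at $\mathcal Z^+\pm\frac14$ and simple poles at $\mathcal Z^-\pm\frac14$.

On $\D(\zeta,2)$, for $\zeta\in\mathcal Z^\pm$, put $Y=XP_\zeta^{\mp1}$. Outside the discs $\D(\zeta,1)$, put $Y=X$. Sum the last estimate over $j$, and integrate it along a path from $0$ of length $O(|z|)$ that keeps away from $\mathcal Z$ until its last piece. In both cases we obtain
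\begin{equation}\label{Y}
Y'/Y=2\partial V+O(1),\qquad\log|Y|=V+O(1+|z|^{3/4}).
\end{equation}
The spherical derivative of $Y$ is at most $|Y'/Y|\min(|Y|,|Y|^{-1})$, and it is uniformly bounded. Indeed, by \eqref{V} and \eqref{Y}, at each point either $Y'/Y=O(1)$, or $Y'/Y=O(|z|)$ and $\bigl|\log|Y|\bigr|\ge c|z|^{0.99}$.

Let $R_\pm=\sum_{\zeta\in\mathcal Z^\pm}1/P_\zeta$. These series converge because $\alpha<2$. Since the points are well separated, $R_\pm$ is bounded outside the discs $\D(\zeta,\frac12)$, and on $\D(\zeta,3)$ it is uniformly bounded once the term of $\zeta$ is removed. Write $X=f_2/f_1$ with $f_1,f_2$ entire and without common zeros, and define
\[
f=[\,f_2R_++f_1R_-:f_1:f_2\,].
\]
The first coordinate is entire. Let $L_i$ be the coordinate line corresponding to $f_i$, for $i=1,2$.

The curve $f$ is Brody. Away from $\mathcal Z$ it equals $[YR_++R_-:1:Y]$. Near $\zeta\in\mathcal Z^+$ it equals
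\[
[\,Y(1+P_\zeta R)+R_-:1:P_\zeta Y\,],\qquad R=R_+-1/P_\zeta,
\]
and a symmetric formula holds near $\mathcal Z^-$. In each case $f$ is obtained from $[1:Y]$ by a holomorphic family of linear maps $\C^2\to\C^3$. This family is bounded, has bounded derivative, and is uniformly injective. Hence $\|df\|$ is bounded.

Finally, $M_r(\log^+|R_\pm|)=O(1)$, so $T_f(r)=M_r(\log\max(|f_1|,|f_2|))+O(1)$. With $N(r)=N_f(r,L_1)+N_f(r,L_2)$, Jensen's formula turns this into
\[
2T_f(r)=N(r)+M_r\bigl(\bigl|\log|X|\bigr|\bigr)+O(1).
\]
By \eqref{V} and \eqref{Y}, $T_f(r)=O(r^\alpha)$ for all $r$. At $r=r_j$ we have $M_r(|\log|X||)=rM_1(|v_j|)+O(r^{3/4})$. The sets $\mathcal Z_k$ with $k<j$ contribute $O(r_{j-1}^\alpha\log r)=O(r)$ to $N(r)$. Moving mass within the squares $Q$ changes the contribution of $\mathcal Z_j$ by $O(r^{\alpha-0.3})$. So
\[
N(r)\le\frac r{2\pi}\int\log^+\frac1{|z|}\,|\Delta v_j|+O(r).
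\]
Altogether,
\[
2\bigl(T_f(r_j)-N(r_j)\bigr)\ge r_j\,\mathcal G(v_j)-O(r_j)\ge r_j^{\,1+\theta'(\alpha-1)}-O(r_j).
\]
Since $\theta'>\theta$, this proves Theorem \ref{B} after discarding finitely many radii. \qed

\end{document}
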